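\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Main Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\cB}{\mathcal B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\epsilon}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ex}{ex}

\title{A Macdonald analogue of cyclic Schur multiple zeta values}
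\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan, Lin and Yu proved a Maesaka--Seki--Watanabe formula and an integral--series
identity for diagonally constant indices on cyclic Young diagrams. We strengthen
both. Our first result is a finite identity with Macdonald weights, valid on every
cyclic Young diagram. The second equates, for every $\theta>0$, a series with Jack
weights and an integral of Selberg type, and decides exactly when they converge.
The known identities are the cases $t=q\to1$ and $\theta=1$. The third result
removes the admissibility condition at $\theta=1$. It holds for every solution of
the regularized double shuffle relations, and so for motivic multiple zeta values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deforms the two main identities for cyclic Schur multiple zeta values,
and extends the second of them to divergent indices. Maesaka, Seki and Watanabe
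\cite{MSW} discovered that the truncated series
\[
\zeta_{<N}(k_1,\dots,k_r)=\sum_{0<m_1<\dots<m_r<N}m_1^{-k_1}\cdots m_r^{-k_r}
\]
is exactly equal to a Riemann sum for the iterated integral of the multiple zeta
value. A version with variables is due to Hirose, Matsusaka and Seki \cite{HMS}.
For $q$-analogues see \cite{TT}.

The Schur multiple zeta values of Nakasuji, Phuksuwan and Yamasaki \cite{NPY} are
sums over semi-standard tableaux. When the exponents are constant along diagonals,
Hirose, Murahara and Onozuka \cite{HMO} wrote them as integrals over posets, and
Yamamoto \cite{Y} found the corresponding finite identity. Fan, Lin and Yu
\cite{FLY} united these results with the cyclic identity of Hirose, Murahara and
Murakami \cite{HMM}. For a diagonally constant index $\bk$ on a cyclic Young
diagram they proved
\begin{equation}\label{eq:old-finite}
\zeta_{<N}(\bk)=\zeta^\flat_{<N}(\bk),
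\end{equation}
and, if $\bk$ is admissible,
\begin{equation}\label{eq:old-integral}
\zeta(\bk)=I(X_{\bk}).
\end{equation}
On the right, a box of exponent $k$ is expanded into $k$ layers. The layers form a
poset $X_{\bk}$, and $I(X_{\bk})$ is an integral over its order polytope.

The proofs in \cite{HMO,Y,FLY} rest on determinants. Our first result shows that
\eqref{eq:old-finite} persists when these determinants are replaced by
interpolation Macdonald polynomials.

\begin{thmA}\label{thmA}
Let $\bk$ be a diagonally constant index on a cyclic Young diagram and let
$N\geq1$. Then, as rational functions of $q$, $t$ and $\bu=(u_g)$,
\[
\zeta_{<N}(\bk;q,t,\bu)=\zeta^\flat_{<N}(\bk;q,t,\bu).
\]
\end{thmA}

The two sums (Definition~\ref{def:sums}) run over the same two sets as those in
\eqref{eq:old-finite}. Their terms are positive for $0<q,t<1$ and $0<u_g\leq1$.
The limit $t=q\to1$ recovers \eqref{eq:old-finite}, and also the formula of
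\cite{HMS} (Remark~\ref{rem:classical}).

Let the diagram have $w$ columns and $s$ diagonals in one period, and let
$H=k_1+\dots+k_s$ be the sum of the exponents of these diagonals. We always have
$H\geq w$. Equality occurs only for rectangles with closed rows and all exponents
$1$. In that case the layers do not form a poset in general, and \cite{FLY} uses a
separate convention. For $\theta>0$, Definition~\ref{def:integral} introduces a
series $\zeta_\theta(\bk;\bz)$ with Jack weights and an integral
$I_\theta(\bk;\bz)$ of Selberg type over the order polytope of $X_{\bk}$.

\begin{thmA}\label{thmB}
Let $H>w$, $\theta>0$ and $0<z_g\leq1$ for all $g$. Then
\[
\zeta_\theta(\bk;\bz)=I_\theta(\bk;\bz)\qquad\text{in }[0,\infty].
\]
The common value is finite if and only if both of the following hold.
\begin{enumerate}[(a)]
\item If the $g$-th diagonal contains a corner, then $k_g\geq2$ or $z_{g-1}<1$.
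\item Either $\theta H>1$ or some diagonal is empty.
\end{enumerate}
\end{thmA}

The case $\theta=1$, $z_g=1$ is \eqref{eq:old-integral}. The smallest example, one
box of exponent $2$ glued to itself, is
\[
\sum_{n\geq0}\prod_{i=0}^{n-1}\Bigl(\frac{\theta+i}{2\theta+i}\Bigr)^2
=\frac{\Gamma(2\theta)^2}{\Gamma(\theta)^4}\int_{0<x<y<1}
\frac{\bigl(x(1-y)\bigr)^{\theta-1}(y-x)^{2\theta-2}}{\bigl(y(1-x)\bigr)^{2\theta-1}}\,dx\,dy ,
\]
which is finite exactly when $\theta>1/2$.

The third result concerns $\theta=1$. Write the diagram as a pair $(A,B)$ of
boundary sequences. Expanding the series and the integral of
\eqref{eq:old-integral} into words gives two elements $\sS(A,B)$ and $\sW(A,B)$ of
Hoffman's algebra. Let $Z$ be any solution of the regularized double shuffle
relations, and let $Z^*$ and $Z^{\sh}$ be its two regularizations with parameter
$\tau$.

\begin{thmA}\label{thmC}
For every diagonally constant index with $H>w$, admissible or not,
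\[
Z^*(\sS(A,B);\tau)=\sum_C Z^{\sh}(\sW(A,C);\tau)\,Z^*(\sS(C,B);0).
\]
Here $C$ runs over the boundary sequences with $A\leq C\leq B$ such that every box
of $(C,B)$ has exponent $1$. If every corner has exponent at least $2$, this reads
$Z(\sS(A,B))=Z(\sW(A,B))$.
\end{thmA}

In particular \eqref{eq:old-integral} lifts to motivic multiple zeta values. For
ordinary anti-hooks, the link between the integral--series identity and
regularization is due to Kaneko and Yamamoto \cite{KY}. Determinants of regularized
Schur multiple zeta values were studied by Bachmann and Charlton \cite{BCh}.

We use several ideas from earlier work. The method of connected sums is that of
\cite{MSW,Y}, and its form as a similarity of transfer matrices comes from
\cite{FLY}. Weighting interlacing sequences by skew Macdonald functions is the idea
of Macdonald processes \cite{BCo}. The identities that we feed into the method are
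due to Rains, Okounkov and Lassalle. The passage from the branching rule to the
Dixon--Anderson kernel follows Okounkov and Olshanski \cite{OO}. Nakasuji and Takeda
\cite{NT} have recently introduced a Jack multiple zeta function, which is not used
here. We do not remove the hypothesis of diagonal constancy, and Main
Theorem~\ref{thmC} is proved only for $\theta=1$.

Section~\ref{sec:mac} collects the facts on Macdonald polynomials that we need.
Sections~\ref{sec:finite}, \ref{sec:integral} and~\ref{sec:reg} prove the three main
theorems in turn. Section~\ref{sec:app} gives two applications.

\section{Macdonald polynomials}\label{sec:mac}

This section prepares the four identities behind Main Theorem~\ref{thmA}. The
symmetric functions $P_\lambda$, $Q_\lambda$, $P_{\lambda/\mu}$, $Q_{\lambda/\mu}$
are those of \cite[Chapter~VI]{Mac}. We write $\mu\prec\lambda$ for
$\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$. The one-variable values
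\[
\psi_{\lambda/\mu}=P_{\lambda/\mu}(1),\qquad \varphi_{\lambda/\mu}=Q_{\lambda/\mu}(1)
\]
vanish unless $\mu\prec\lambda$, and in that case they equal $1$ at $t=q$. They are
related by
$\varphi_{\lambda/\mu}Q_\mu/Q_\lambda=\psi_{\lambda/\mu}P_\mu/P_\lambda$.

Let $f\{a,b\}$ be the value of a symmetric function $f$ when the power sums are
$p_r=(a^r-b^r)/(1-t^r)$. Thus $f\{a,at\}=f(a)$ and
$f\{1,t^d\}=f(1,t,\dots,t^{d-1})$. Put
\[
(a)_\lambda=\prod_{(i,j)\in\lambda}(1-aq^{j-1}t^{1-i}),\qquad
[a]_\lambda=\prod_{(i,j)\in\lambda}(1-aq^{1-j}t^{i-1}).
\]
With $n(\lambda)=\sum_i(i-1)\lambda_i$, the specialization formula
\cite[VI.(6.17)]{Mac} gives
\begin{equation}\label{eq:spec}
Q_\lambda\{1,a\}=\frac{t^{n(\lambda)}(a)_\lambda}
{\prod_{b\in\lambda}(1-q^{\mathrm{arm}(b)+1}t^{\mathrm{leg}(b)})}.
\end{equation}

\begin{theorem}[{\cite[Corollary~4.9]{Ra}}]\label{thm:rains}
For all partitions $\lambda,\mu$ and indeterminates $a,b,c$,
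\[
\sum_\nu\frac{(a)_\nu}{(c)_\nu}\,Q_{\lambda/\nu}\{a,b\}\,Q_{\nu/\mu}\{b,c\}
=\frac{(a)_\mu(b)_\lambda}{(b)_\mu(c)_\lambda}\,Q_{\lambda/\mu}\{a,c\}.
\]
\end{theorem}

Define
\[
E_\lambda(\nu)=\frac{Q_{\nu/\lambda}\{1,0\}}{Q_\nu\{1,0\}}.
\]
This vanishes unless $\lambda\subseteq\nu$, and $E_\lambda(\lambda)\neq0$. By
\cite{La,O1}, it is the value at $(q^{\nu_1},q^{\nu_2},\dots)$ of a constant multiple
of the interpolation polynomial $P^*_\lambda$. In our normalization, Okounkov's
branching rule for $P^*_\lambda$ is the following.

\begin{theorem}[\cite{O2}]\label{thm:branch}
Let $M\geq\kappa_1$, and let $(M,\kappa)$ be the partition
$(M,\kappa_1,\kappa_2,\dots)$. Then
\[
E_\lambda(M,\kappa)=\sum_{\mu\prec\lambda}t^{-|\mu|}\psi_{\lambda/\mu}E_\mu(\kappa)
\prod_{(i,j)\in\lambda/\mu}(1-q^{M+1-j}t^{i-1}).
\]
\end{theorem}

For partitions $\lambda,\nu$ with at most $d$ parts and $\bar\nu$ with at most $d+1$
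parts, put
\begin{gather*}
c_d(\lambda)=\frac{P_\lambda(t,\dots,t^d)}{P_\lambda(1,t,\dots,t^d)},\qquad
\Lambda_d(\bar\nu,\nu)=\frac{\psi_{\bar\nu/\nu}\,P_\nu(t,\dots,t^d)}{P_{\bar\nu}(1,t,\dots,t^d)},\\
h_{d,M}(\nu)=\prod_{i=1}^dt^{i-d}\,\frac{1-q^{\nu_i}t^{d-i}}{1-q^{M+1}t^{d-i}}.
\end{gather*}

\begin{lemma}\label{lem:three}
\begin{enumerate}[(i)]
\item If $\ell(\lambda)\leq d$ and $\ell(\bar\nu)\leq d+1$, then
\[
\sum_{\ell(\nu)\leq d}E_\lambda(\nu)\Lambda_d(\bar\nu,\nu)=c_d(\lambda)E_\lambda(\bar\nu).
\]
\item For all $\mu$ and $\nu$,
\[
t^{-|\nu|}\frac{[at]_\nu}{[a]_\nu}E_\mu(\nu)
=[at]_\mu\sum_\lambda t^{-|\lambda|}\varphi_{\lambda/\mu}\frac{E_\lambda(\nu)}{[a]_\lambda}.
\]
\item If $\ell(\mu),\ell(\kappa)\leq d$ and $\mu_1\leq M$, then
\[
h_{d,M}(\kappa+1^d)\,\frac{E_\mu(\kappa)}{[q^M]_\mu}
=\frac{E_{\mu+1^d}(\kappa+1^d)}{[q^{M+1}]_{\mu+1^d}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
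(i) Theorem~\ref{thm:rains} with $(a,b,c)=(t^d,t^{d+1},0)$ gives, by homogeneity,
\[
\sum_\nu t^{|\nu|}(t^d)_\nu\,\varphi_{\bar\nu/\nu}\,Q_{\nu/\lambda}\{1,0\}
=t^{|\lambda|}\frac{(t^d)_\lambda}{(t^{d+1})_\lambda}\,(t^{d+1})_{\bar\nu}\,Q_{\bar\nu/\lambda}\{1,0\}.
\]
By \eqref{eq:spec}, we have
$(t^d)_\nu Q_{\nu/\lambda}\{1,0\}=Q_\nu\{1,t^d\}E_\lambda(\nu)$, which is zero for
$\ell(\nu)>d$. Also $t^{|\lambda|}(t^d)_\lambda/(t^{d+1})_\lambda=c_d(\lambda)$. Now
divide by $Q_{\bar\nu}\{1,t^{d+1}\}$.

(ii) Replace $(q,t)$ by $(q^{-1},t^{-1})$ in Theorem~\ref{thm:rains}. Then
$(a)_\lambda$ becomes $[a]_\lambda$. By \cite[VI.(4.14)]{Mac}, the function
$Q_{\lambda/\mu}$ is multiplied by $(q/t)^{|\lambda|-|\mu|}$, so
$Q_{\lambda/\mu}\{a,b\}$ becomes $q^{|\lambda|-|\mu|}Q_{\lambda/\mu}\{b,a\}$.
Substituting $(0,at,a)$ for $(a,b,c)$, we obtain
\[
\sum_\lambda\frac{Q_{\nu/\lambda}\{at,0\}\,Q_{\lambda/\mu}\{a,at\}}{[a]_\lambda}
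=\frac{[at]_\nu}{[at]_\mu[a]_\nu}\,Q_{\nu/\mu}\{a,0\}.
\]
Division by $a^{|\nu|-|\mu|}t^{|\nu|}Q_\nu\{1,0\}$ gives (ii).

(iii) The coefficient of $Q_\rho$ in $Q_{\kappa/\mu}$ is the coefficient of
$P_\kappa$ in $P_\mu P_\rho$. It can be computed in $d$ variables, where
$P_{\mu+1^d}=x_1\cdots x_dP_\mu$. Hence
$Q_{(\kappa+1^d)/(\mu+1^d)}=Q_{\kappa/\mu}$. By \eqref{eq:spec},
\[
\frac{Q_\kappa\{1,0\}}{Q_{\kappa+1^d}\{1,0\}}=\prod_{i=1}^dt^{i-d}(1-q^{\kappa_i+1}t^{d-i}).
\]
Finally, $[q^{M+1}]_{\mu+1^d}=[q^M]_\mu\prod_{i=1}^d(1-q^{M+1}t^{d-i})$.
\end{proof}

\section{A Macdonald analogue of cyclic Schur multiple zeta values}\label{sec:finite}

Here we define the two finite sums and prove that they are equal.

\subsection{Cyclic Young diagrams and tableaux}

Fix integers $1\leq w\leq s$. A \emph{boundary sequence} is a strictly decreasing
sequence of integers $A=(A_j)_{j\in\Z}$ with $A_{j+w}=A_j-s$. A \emph{cyclic Young
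diagram} is a pair $(A,B)$ of boundary sequences with $A_j\leq B_j$ for all $j$. Its
\emph{boxes} are the pairs $(j,g)$ with $A_j<g\leq B_j$, taken modulo
$(j,g)\sim(j+w,g-s)$. We call $j$ the column and $g$ the diagonal of the box. The
diagram $(\lambda/\mu)_{s-w}$ of \cite{FLY} corresponds to $w=\lambda_1$, with
$A_j+j$ and $B_j+j$ the column lengths of $\mu$ and $\lambda$. Ordinary skew diagrams
are obtained by taking $s$ large.

A \emph{tableau} is a filling $T$ of the boxes by positive integers such that
\begin{equation}\label{eq:tableau}
T(j,g)<T(j,g+1),\qquad T(j,g)\leq T(j+1,g-1)
\end{equation}
whenever the boxes exist. A box $(j,g)$ is a \emph{corner} if neither $(j,g+1)$ nor
$(j+1,g-1)$ is a box. A \emph{diagonally constant index} is an $s$-periodic sequence
$\bk=(k_g)$ of positive integers.

Let $d_g$ be the number of boxes on the $g$-th diagonal. Put $\eps_g=0$ if $g$ is a
term of $A$, and $\eps_g=1$ otherwise. Put $\eta_g=1$ if $g$ is a term of $B$, and
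$\eta_g=0$ otherwise. Then $d_{g+1}=d_g+1-\eps_g-\eta_g$.

Fix $N\geq1$ and put $M_g=N-1-d_g$. Let $\cB_g$ be the set of partitions with at most
$d_g$ parts, each at most $M_g$. It is empty if $M_g<0$. When we discuss the step
from $g$ to $g+1$, we write $d,M,\eps,\eta$ for $d_g,M_g,\eps_g,\eta_g$, and $d',M'$
for $d_{g+1},M_{g+1}$. Thus
\begin{equation}\label{eq:M}
M+\eps=M'+1-\eta.
\end{equation}
The symbol $\lambda\pm\eps$ means that $\pm\eps$ is added to each of the first $d'$
parts of $\lambda$.

We encode a tuple $0<m_1<\dots<m_d<N$ by the partition
$\lambda=(m_d-d,\dots,m_1-1)\in\cB_g$. For two adjacent diagonals,
\eqref{eq:tableau} takes the following form.
\[
\begin{array}{c|l|l}
(\eps,\eta)&\text{entries}&\text{partitions}\\\hline
(1,0)&m_1<m'_1\leq m_2<\dots\leq m_d<m'_d&\lambda+\eps\prec\lambda'\\
(0,0)&m'_1\leq m_1<m'_2\leq\dots\leq m_d<m'_{d+1}&\lambda+\eps\prec\lambda'\\
(0,1)&m'_1\leq m_1<m'_2\leq\dots<m'_d\leq m_d&\lambda'-\eps\prec\lambda\\
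(1,1)&m_1<m'_1\leq m_2<\dots<m'_{d-1}\leq m_d&\lambda'-\eps\prec\lambda
\end{array}
\]
So a tableau with entries less than $N$ is a periodic sequence of partitions
$\lambda^g\in\cB_g$ obeying this table. Primes never denote conjugation in this paper.

A \emph{$\flat$-filling}, in the sense of \cite{FLY}, places $k_g$ increasing tuples,
called layers, on the $g$-th diagonal. We encode them by
$\nu^{g,1},\dots,\nu^{g,k_g}\in\cB_g$. Successive layers of one diagonal satisfy
$n_1\leq n'_1<n_2\leq n'_2<\cdots$, that is, $\nu\prec\nu'$. The last layer $\nu$ of
the diagonal $g$ and the first layer $\nu'$ of the diagonal $g+1$ obey the table. In
all four cases this is equivalent to $\nu\prec\bar\nu'$, where
\[
\bar\nu'=\nu'-\eps\quad(\eta=0),\qquad \bar\nu'=(M,\nu'-\eps)\quad(\eta=1).
\]

\begin{definition}\label{def:sums}
Let $u_g$ $(g\in\Z/s\Z)$ be indeterminates, and put $a=u_gq^{M'}$ at the step $g$.
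For $\lambda,\nu\in\cB_g$ and $\lambda',\nu'\in\cB_{g+1}$, define
\begin{align*}
R_g(\lambda,\lambda')&=
\begin{cases}
t^{-|\lambda'|}\,\varphi_{\lambda'/(\lambda+\eps)}\,
\dfrac{[at]_{\lambda+\eps}\,[q^{M'}]_{\lambda'}}{[q^{M'+1}]_{\lambda+\eps}\,[a]_{\lambda'}}&(\eta=0),\\[3mm]
t^{-|\lambda'-\eps|}\,\psi_{\lambda/(\lambda'-\eps)}&(\eta=1),
\end{cases}\\
F_g(\nu,\nu')&=\Lambda_d(\bar\nu',\nu)\,h_{d',M}(\nu')^{\eps}
\Bigl(t^{-|\nu'|}\frac{[at]_{\nu'}}{[a]_{\nu'}}\Bigr)^{1-\eta}.
\end{align*}
These are zero if $\lambda'-\eps$, respectively $\nu'-\eps$, has a negative part. Put
\begin{align*}
\zeta_{<N}(\bk;q,t,\bu)&=\sum_{\text{tableaux}}\ \prod_{g=1}^s
c_{d_g}(\lambda^g)^{k_g}R_g(\lambda^g,\lambda^{g+1}),\\
\zeta^\flat_{<N}(\bk;q,t,\bu)&=\sum_{\flat\text{-fillings}}\ \prod_{g=1}^s
F_g(\nu^{g,k_g},\nu^{g+1,1})\prod_{l=1}^{k_g-1}\Lambda_{d_g}(\nu^{g,l+1},\nu^{g,l}),
\end{align*}
where all entries are less than $N$.
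\end{definition}

The quotient of brackets in $R_g$ depends on $N$, like the quotients of binomial
coefficients in \cite{HMS}. It equals $1$ when $t=q$ and $u_g=1$.

\begin{remark}\label{rem:classical}
Let $u_g=1$ and $t=q\to1$, and let $V$ denote the positive Vandermonde product. On
tableaux, $R_g$ tends to $1$. On $\flat$-fillings, let $n,n'$ be the tuples encoded
by $\nu,\nu'$. Weyl's dimension formula gives
\[
c_d(\lambda)\to\frac{d!}{\prod_jm_j},\quad
\Lambda_d(\nu',\nu)\to\frac{V(n)}{V(n')}\,\frac{d!}{\prod_jn'_j},\quad
F_g(\nu,\nu')\to\frac{\gamma_{d'}V(n)}{\gamma_dV(n')}\,\frac{d!}{\prod_j(N-n'_j)},
\]
where $\gamma_d=\prod_{1\leq i\leq j\leq d}(N-i)$. The factors $V$ and $\gamma$ cancel
around the cycle. Hence Main Theorem~\ref{thmA} becomes \eqref{eq:old-finite}
multiplied by $\prod_g(d_g!)^{k_g}$. For a single column, take $u=q^{N(x_i-1)}$ at the
step into the $i$-th box. The same limit is then the main formula of \cite{HMS},
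multiplied by $\prod_i(Nx_i-1)/(N-1)$.
\end{remark}

\subsection{Proof of Main Theorem A}

If some $\cB_g$ is empty, both sums are zero. Assume that this is not the case. Regard
$R_g$ and $F_g$ as matrices indexed by $\cB_g\times\cB_{g+1}$. Define three matrices
indexed by $\cB_g\times\cB_g$:
\[
W_g=\operatorname{diag}\bigl(c_d(\lambda)\bigr),\qquad
L_g(\nu,\nu')=\Lambda_d(\nu',\nu),\qquad
\Delta_g(\lambda,\nu)=\frac{E_\lambda(\nu)}{[q^M]_\lambda}.
\]
The matrix $\Delta_g$ is triangular for inclusion and has nonzero diagonal, so it is
invertible.

\begin{lemma}\label{lem:transport}
We have $\Delta_gL_g=W_g\Delta_g$ and $\Delta_gF_g=W_gR_g\Delta_{g+1}$.
\end{lemma}

\begin{proof}
The first identity is Lemma~\ref{lem:three}(i). For the second we compare the
$(\lambda,\nu')$ entries. Suppose first that $\nu'-\eps$ has a negative part. The left
side is then zero. So is the right side, since $R_g(\lambda,\lambda')\neq0$ forces
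$\lambda'_{d'}\geq1$ and hence $\lambda'\not\subseteq\nu'$.

Now let $\kappa=\nu'-\eps$ be a partition. Since $\bar\nu'_1\leq M$, every
$\nu\prec\bar\nu'$ with at most $d$ parts lies in $\cB_g$. By
Lemma~\ref{lem:three}(i), the entry on the left is $c_d(\lambda)Y$, where
\[
Y=\frac{E_\lambda(\bar\nu')}{[q^M]_\lambda}\,h_{d',M}(\nu')^\eps
\Bigl(t^{-|\nu'|}\frac{[at]_{\nu'}}{[a]_{\nu'}}\Bigr)^{1-\eta}.
\]
We must show that $Y=(R_g\Delta_{g+1})(\lambda,\nu')$. For $\ell(\mu)\leq d'$ and
$\mu_1\leq M$, Lemma~\ref{lem:three}(iii) and \eqref{eq:M} give
\begin{equation}\label{eq:shift}
h_{d',M}(\nu')^\eps\,\frac{E_\mu(\kappa)}{[q^M]_\mu}
=\frac{E_{\mu+\eps}(\nu')}{[q^{M'+1-\eta}]_{\mu+\eps}}.
\end{equation}

If $\eta=1$, then $\bar\nu'=(M,\kappa)$. Theorem~\ref{thm:branch} and
\eqref{eq:shift} yield
\[
Y=\sum_{\mu\subseteq\kappa}t^{-|\mu|}\psi_{\lambda/\mu}\,\Delta_{g+1}(\mu+\eps,\nu'),
\]
which is the required entry. If $\eta=0$, then $\bar\nu'=\kappa$ and
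$\ell(\lambda)\leq d'$. By \eqref{eq:shift} and Lemma~\ref{lem:three}(ii),
\[
Y=\frac{[at]_{\lambda+\eps}}{[q^{M'+1}]_{\lambda+\eps}}
\sum_{\lambda'\subseteq\nu'}t^{-|\lambda'|}\varphi_{\lambda'/(\lambda+\eps)}
\frac{[q^{M'}]_{\lambda'}}{[a]_{\lambda'}}\,\Delta_{g+1}(\lambda',\nu'),
\]
which is again the required entry.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thmA}]
The two sums are the traces of the ordered products $\prod_{g=1}^sW_g^{k_g}R_g$ and
$\prod_{g=1}^sL_g^{k_g-1}F_g$. Lemma~\ref{lem:transport} gives
\[
\Delta_gL_g^{k_g-1}F_g=W_g^{k_g}R_g\Delta_{g+1}.
\]
As $\Delta_{s+1}=\Delta_1$, the two products are conjugate by $\Delta_1$.
\end{proof}

\section{The integral--series identity}\label{sec:integral}

We now fix $\theta>0$ and prove Main Theorem~\ref{thmB}. In this section
$P,\psi,\varphi,c_d,\Lambda_d$ denote the limits for $t=q^\theta$, $q\to1$.

Define $\sigma\colon\Z\to\Z$ by $\sigma(0)=0$ and $\sigma(g)-\sigma(g-1)=k_g$. Then
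$(\sigma A,\sigma B)$ is a cyclic Young diagram with $H$ in place of $s$. Its diagonal
$\sigma(g-1)+l$ is the $l$-th layer of the diagonal $g$. We label first layers
$\bullet$ and all other layers $\circ$. Along the two relations in
\eqref{eq:tableau}, the well-defined function $(j,g)\mapsto Hj+wg$ on this diagram
increases by $w$ and by $H-w$. So for $H>w$ these relations generate a partial order
on its boxes. This labeled poset is the poset $X_{\bk}$ of \cite{FLY}.

The maximal elements labeled $\bullet$ are exactly the corners of $(A,B)$ with
exponent $1$. A corner on the diagonal $g$ forces $\eta_{g-1}=0$, since otherwise it
would have a right neighbor.

Number the layers by $l\in\Z/H\Z$. The step $l\to l+1$ has \emph{type}
$(\eps,\eta)=(1,0)$ if it stays within a diagonal, and type $(\eps_g,\eta_g)$ if it
leads from the diagonal $g$ to $g+1$. Attach to each layer a decreasing tuple $y^l$ in
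$(0,1)$, with one entry for each element. Let $\bar y^{l+1}$ be $y^{l+1}$, preceded by
$1$ if $\eta=1$ and followed by $0$ if $\eps=1$. The open order polytope $\Omega$ of
$X_{\bk}$ is given by
\[
\bar y^{l+1}_1>y^l_1>\bar y^{l+1}_2>\dots>y^l_d>\bar y^{l+1}_{d+1}\qquad\text{for all }l,
\]
where $d$ is the length of $y^l$. For such a pair of tuples, the Dixon--Anderson
kernel is
\[
K(\bar y,y)=\frac{\Gamma((d+1)\theta)}{\Gamma(\theta)^{d+1}}\,
\frac{V(y)}{V(\bar y)^{2\theta-1}}\prod_{i,j}|\bar y_i-y_j|^{\theta-1}.
\]
It is homogeneous of degree $-d$.

\begin{definition}\label{def:integral}
Let $\bz=(z_g)_{g\in\Z/s\Z}$ with $0<z_g\leq1$. Put
\[
r_g(\lambda,\lambda')=\varphi_{\lambda'/(\lambda+\eps)}\,z_g^{|\lambda'|-|\lambda+\eps|}\quad(\eta=0),
\qquad r_g(\lambda,\lambda')=\psi_{\lambda/(\lambda'-\eps)}\quad(\eta=1).
\]
With the sum taken over all tableaux, define
\begin{align*}
\zeta_\theta(\bk;\bz)&=\sum\ \prod_{g=1}^sc_{d_g}(\lambda^g)^{k_g}\,r_g(\lambda^g,\lambda^{g+1}),\\
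I_\theta(\bk;\bz)&=\int_\Omega\ \prod_{l=1}^HK(\bar y^{l+1},y^l)
\prod_{g=1}^s\ \prod_{x\in y^{\sigma(g)+1}}\frac{x^{\eps_g}}{(1-z_gx)^{\theta(1-\eta_g)}}\ dy.
\end{align*}
We denote the integrand by $\Phi$.
\end{definition}

For $\theta=1$ and $z_g=1$, the factors $V(y^l)$ cancel. What remains of $\Phi$ is
$\prod_g(d_g!)^{k_g}$, times $1/(1-x)$ for each $\bullet$ and $1/x$ for each $\circ$.
So we obtain the two sides of \eqref{eq:old-integral}, multiplied by the same constant.

For the next two lemmas assume that all $z_g<1$. In Definition~\ref{def:sums}, choose
$u_g$ so that $a=q^X$ with $X=M'/z_g$. Put $t=q^\theta$ and let $q\to1$. For large $N$
all weights have finite nonnegative limits. Call the resulting sums $\zeta_N$ and
$\zeta^\flat_N$. For a cell $(i,j)$ of a partition in $\cB_{g+1}$, write
$c=j-1-\theta(i-1)$. Since $c<M'$, every $\mu\in\cB_{g+1}$ satisfies
\begin{equation}\label{eq:bounded}
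1\leq\prod_\mu\Bigl(1+\frac\theta{X-c}\Bigr)\leq\exp\frac{\theta d'z_g}{1-z_g}.
\end{equation}

\begin{lemma}\label{lem:series}
We have $\zeta_N\to\zeta_\theta(\bk;\bz)$ in $[0,\infty]$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The quotient of brackets in $R_g$ becomes
\[
\prod_{\lambda+\eps}\Bigl(1+\frac\theta{X-c}\Bigr)\frac{M'-c}{M'+1-c}\
\prod_{\lambda'/(\lambda+\eps)}\frac{M'-c}{X-c}.
\]
This is bounded uniformly, by \eqref{eq:bounded}. For a fixed tableau it tends to
$z_g^{|\lambda'|-|\lambda+\eps|}$. Apply dominated convergence if
$\zeta_\theta(\bk;\bz)$ is finite, and Fatou's lemma if it is not.
\end{proof}

\begin{lemma}\label{lem:flat}
If $H>w$, then $\zeta^\flat_N\to I_\theta(\bk;\bz)$ in $[0,\infty]$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Put $f_{ij}(x)=\Gamma(x+\theta(j-i)+1)/\Gamma(x+\theta(j-i+1))$. The product formulas
of \cite[VI.6 and VI.10]{Mac} read
\begin{align*}
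\psi_{\bar\nu/\nu}&=\prod_{1\leq i\leq j\leq d}
\frac{f_{ij}(\nu_i-\nu_j)\,f_{ij}(\bar\nu_i-\bar\nu_{j+1})}{f_{ij}(\bar\nu_i-\nu_j)\,f_{ij}(\nu_i-\bar\nu_{j+1})},\\
P_\nu(1^d)&=\prod_{j=1}^d\frac{\Gamma(\theta)}{\Gamma(j\theta)}
\prod_{1\leq i<j\leq d}\frac{\Gamma(\nu_i-\nu_j+\theta(j-i+1))}{\Gamma(\nu_i-\nu_j+\theta(j-i))}.
\end{align*}
For $\alpha,\beta>0$, the quotient $\Gamma(x+\alpha)/\Gamma(x+\beta)$ is asymptotic to
$x^{\alpha-\beta}$ as $x\to\infty$. For all $x\geq0$ it lies between two positive
multiples of $(x+1)^{\alpha-\beta}$. Hence
$\Lambda_d(\bar\nu,\nu)\sim K(\bar\nu,\nu)$ when all differences tend to infinity.
Moreover, $\Lambda_d$ is always bounded by a constant times $K$ with every difference
increased by $1$. The remaining factors of $F_g$ are
\[
\Bigl(\prod_i\frac{\nu'_i+\theta(d'-i)}{M+1+\theta(d'-i)}\Bigr)^\eps
\qquad\text{and}\qquad\prod_{\nu'}\Bigl(1+\frac\theta{X-c}\Bigr)^{1-\eta}.
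\]
As $\nu'/N\to y$, they tend to $\prod y_i^\eps$ and to
$\prod(1-z_gy_i)^{-\theta(1-\eta)}$.

Let $r=|X_{\bk}|$ and let $n=(n_v)$ be a $\flat$-filling. Adjoin to $X_{\bk}$ a least
and a greatest element, with $y=0,1$ and $n=0,N$. Up to a factor bounded above and
below, $\Phi$ is a product $\prod_{v<v'}(y_{v'}-y_v)^{e_{vv'}}$ over comparable pairs.
The differences of parts above are nonnegative, and they agree with the corresponding
$n_{v'}-n_v$ up to bounded errors. So the weight of $n$ has two properties.
\begin{enumerate}[(1)]
\item It is $N^{-r}(\Phi(n/N)+o(1))$, uniformly for $n/N$ in a compact subset of $\Omega$.
\item It is always $O\bigl(N^{-r}\prod_{v<v'}((n_{v'}-n_v+1)/N)^{e_{vv'}}\bigr)$.
\end{enumerate}

Let $\Omega_\delta$ be the set where $y_{v'}-y_v>\delta$ for all $v<v'$. Every integer
point of $N\Omega_\delta$ is a $\flat$-filling. By (1), the sum over these points tends
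to $\int_{\Omega_\delta}\Phi$. Letting $\delta\to0$ proves the lemma if
$\int_\Omega\Phi=\infty$.

Suppose that the integral is finite. Fix a linear extension $v_1,\dots,v_r$ of
$X_{\bk}$. Attach to each $\flat$-filling $n$ the cube
\[
\frac{2i-1}{2r+1}\leq Ny_{v_i}-n_{v_i}\leq\frac{2i}{2r+1}\qquad(1\leq i\leq r).
\]
These cubes are disjoint. They lie in $\Omega$, because $n$ is weakly
order-preserving. On the cube of $n$, the ratio $N(y_{v'}-y_v)/(n_{v'}-n_v+1)$ lies
between positive constants for all $v<v'$. By (2), the weight of $n$ is at most a
constant times the integral of $\Phi$ over its cube. Thus, for large $N$, the fillings
outside $N\Omega_\delta$ contribute
$O(\int_{\Omega\setminus\Omega_{2\delta}}\Phi)$. This tends to zero with $\delta$.
\end{proof}

Convergence is decided by the following standard power counting.

\begin{lemma}\label{lem:power}
Let $e_{ij}$ be real numbers. For an interval $\Sigma\subseteq\{0,\dots,r+1\}$, put
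\[
\ex(\Sigma)=|\Sigma|-1+\sum_{i<j,\ i,j\in\Sigma}e_{ij}.
\]
Then $\prod_{i<j}(y_j-y_i)^{e_{ij}}$ is integrable over
$0=y_0<y_1<\dots<y_{r+1}=1$ if and only if $\ex(\Sigma)>0$ whenever
$2\leq|\Sigma|\leq r+1$.
\end{lemma}

\begin{proof}
Split the domain according to the order $\delta_1<\dots<\delta_{r+1}$ of the gaps
$y_{i+1}-y_i$. Each difference is comparable to the largest gap that it contains, and
$\delta_{r+1}$ is comparable to $1$. So the integrand is comparable to a monomial
$\prod_{i\leq r}\delta_i^{f_i}$. This is integrable exactly when
$m+f_1+\dots+f_m>0$ for $1\leq m\leq r$. That number is the sum of $\ex(\Sigma)$ over
the intervals $\Sigma$ formed by the $m$ smallest gaps. Each interval in the statement
occurs alone for some order and some $m$.
\end{proof}

\begin{proposition}\label{prop:conv}
Let $H>w$ and $0<z_g\leq1$. Then $I_\theta(\bk;\bz)$ is finite if and only if
conditions \textup{(a)} and \textup{(b)} of Main Theorem~\ref{thmB} hold.
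\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:power} to each linear extension of $X_{\bk}$. Fix an interval
$\Sigma$. At a step $l\to l+1$, let $p$, $p'$ and $\bar p$ count the entries of $y^l$,
$y^{l+1}$ and $\bar y^{l+1}$ that lie in $\Sigma$. Interlacing gives
$|\bar p-p|\leq1$. The kernel of this step and the variables $y^l$ contribute
\[
\chi=p+\binom p2+(\theta-1)p\bar p-(2\theta-1)\binom{\bar p}2=
\begin{cases}0&(\bar p=p+1),\\ \theta p&(\bar p=p),\\ 1+2\theta(p-1)&(\bar p=p-1).\end{cases}
\]

\emph{Case 1: $\Sigma$ contains neither endpoint.} Here $\bar p=p'$ and
$\ex(\Sigma)=\sum\chi-1$. If $p$ drops at some step, then $\sum\chi\geq1$. Equality
would require a single drop, from $1$ to $0$, and no step with $p'=p>0$. This would
give $|\Sigma|=1$, so $\ex(\Sigma)>0$. If $p$ never drops, it is a positive constant.
Then no diagonal is empty, and $\ex(\Sigma)=\theta pH-1$. Conversely, if no diagonal is
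empty, the smallest elements of the $H$ layers form an order ideal, so $p=1$ does
occur. Thus Case 1 amounts to (b).

\emph{Case 2: $\Sigma$ contains the endpoint $0$.} Here
$\bar p=p'+\eps\in\{p,p+1\}$ and $\ex(\Sigma)\geq\sum\chi\geq0$. If $\sum\chi=0$, then
$p'=p+1-\eps$ whenever $p>0$. Going once around the cycle shows that $\eps=1$ at every
step. This is false at the steps $g=A_j$. Hence $\ex(\Sigma)>0$.

\emph{Case 3: $\Sigma$ contains the endpoint $1$.} Here
$\bar p=p'+\eta\in\{p,p+1\}$. Checking the four possibilities gives
\[
\chi/\theta=(1-\eta)p'+\binom{p+1}2-\binom{p'+1}2.
\]
The binomial coefficients cancel around the cycle. The factors
$(1-z_gx)^{-\theta}$ with $z_g=1$ contribute $-\theta p'$ at their step. So
$\ex(\Sigma)/\theta$ is the number of elements of $\Sigma$ which either are labeled
$\circ$, or lie in the first layer of a diagonal $g$ with $\eta_{g-1}=0$ and
$z_{g-1}<1$. Every such $\Sigma$ contains a maximal element of $X_{\bk}$. Every maximal
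element forms such a $\Sigma$ together with the endpoint. Thus Case 3 amounts to (a).
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thmB}]
If all $z_g<1$, then $\zeta_N=\zeta^\flat_N$ by Main Theorem~\ref{thmA}, and the
identity follows from Lemmas~\ref{lem:series} and~\ref{lem:flat}. The terms of the
series and the integrand are nondecreasing in each $z_g$. So monotone convergence
extends the identity to $z_g\leq1$. The criterion for finiteness is
Proposition~\ref{prop:conv}.
\end{proof}

\section{A regularization formula}\label{sec:reg}

We return to $\theta=1$ and prove Main Theorem~\ref{thmC}. The series and the integral
turn out to be one and the same cyclic minor, computed with two different products.

Put $e_k=\bullet\circ^{k-1}$. Let $\fH^1$ be the $\Q$-span of the words in the $e_k$,
and let $\fH^0$ be the span of those not ending in $e_1$. Both carry the harmonic
product $*$ and the shuffle product $\sh$. Let $Z$ be a map from $\fH^0$ to a
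commutative $\Q$-algebra which is a $\Q$-algebra homomorphism for both products. It
extends uniquely to homomorphisms $Z^*(\,\cdot\,;\tau)$ and $Z^{\sh}(\,\cdot\,;\tau)$
on $\fH^1$ that send $e_1$ to an indeterminate $\tau$. Following \cite{IKZ}, we call
$Z$ a \emph{solution of the regularized double shuffle relations} if
\begin{equation}\label{eq:rds}
Z^{\sh}(v;\tau)=\exp\Bigl(\sum_{n\geq2}\frac{(-1)^n}nZ(e_n)\frac{d^n}{d\tau^n}\Bigr)Z^*(v;\tau)
\qquad(v\in\fH^1).
\end{equation}
Real multiple zeta values give such a solution \cite[Theorem~1]{IKZ}.

Deleting a final letter $\bullet$ is a derivation for $\sh$ which kills $\fH^0$. So it
corresponds to $d/d\tau$ under $Z^{\sh}$. Inverting the operator in \eqref{eq:rds} thus
gives, for every word $v$,
\begin{equation}\label{eq:conv}
Z^*(v;\tau)=\sum_{v=v'e_1^m}Z^{\sh}(v';\tau)\,Z^*(e_1^m;0).
\end{equation}
The coefficients are identified by taking $v=e_1^m$ and $\tau=0$.

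Assume $H>w$. Let $\sS(A,B)$ be the sum of the words $e_{l_1}\cdots e_{l_r}$ over all
$r$ and all tableaux whose set of entries is $\{1,\dots,r\}$. Here $l_m$ is the total
exponent of the boxes with entry $m$. Let $\sW(A,B)$ be the sum of the label words of
the linear extensions of $X_{\bk}$. Both are defined to be zero unless $A\leq B$. For
an admissible index, they evaluate to the two sides of \eqref{eq:old-integral}.

Let $G=(G_{a,b})_{a,b\in\Z}$ be an upper triangular matrix over a commutative ring,
with $G_{a+s,b+s}=G_{a,b}$. Its \emph{cyclic minors} are
\[
G[A,B]=\sum_f\sgn(f)\prod_{j=1}^wG_{A_j,B_{f(j)}}.
\]
Here $f$ runs over the affine permutations, that is, the bijections of $\Z$ with
$f(j+w)=f(j)+w$ and $\sum_{j=1}^w(f(j)-j)=0$. The sign is that of $f$ modulo $w$. The
sum is finite, because $\sum_j(B_{f(j)}-A_j)$ does not depend on $f$. Part (ii) below
is a form of the formula of Gessel and Krattenthaler \cite{GK}.

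\begin{lemma}\label{lem:minor}
\begin{enumerate}[(i)]
\item We have $(GG')[A,B]=\sum_CG[A,C]\,G'[C,B]$, where $C$ runs over all boundary
sequences.
\item Let $x_{g,m}$ be $s$-periodic in $g$, and put
$G_{a,b}=\sum_{0<m_{a+1}<\dots<m_b<N}\prod_{g=a+1}^bx_{g,m_g}$ for $a\leq b$. Then
$G[A,B]$ is the sum of $\prod x_{g,T(j,g)}$ over the tableaux $T$ on $(A,B)$ with
entries less than $N$. It is zero unless $A\leq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left side equals
\[
\sum_{c_1,\dots,c_w\in\Z}\ \prod_jG_{A_j,c_j}\ \sum_f\sgn(f)\prod_jG'_{c_j,B_{f(j)}}.
\]
Extend $c$ by $c_{j+w}=c_j-s$. If two of $c_1,\dots,c_w$ are congruent modulo $s$, an
affine transposition fixes $c$, and the inner sum vanishes. Otherwise $c_j=C_{f'(j)}$
for a unique boundary sequence $C$ and a unique affine permutation $f'$. The inner sum
is then $\sgn(f')G'[C,B]$.

(ii) We have $G=G^{(1)}\cdots G^{(N-1)}$, where $G^{(m)}$ is bidiagonal with
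$G^{(m)}_{a,a}=1$ and $G^{(m)}_{a-1,a}=x_{a,m}$. A nonzero term of $G^{(m)}[C,C']$ has
\[
C'_{f(j)}\geq C_j\geq C_{j+1}+1\geq C'_{f(j+1)}.
\]
So $f$ is increasing, and hence it is the identity. By (i), $G[A,B]$ is a sum over
chains $A=C^0\leq\dots\leq C^{N-1}=B$ with $C^m_j-C^{m-1}_j\in\{0,1\}$. Writing $m$ in
the boxes of $(C^{m-1},C^m)$ is a weight-preserving bijection from these chains to the
tableaux.
\end{proof}

\begin{proposition}\label{prop:words}
Put $G_{a,b}=e_{k_{a+1}}\cdots e_{k_b}$ for $a\leq b$. Then $G[A,B]$ equals $\sS(A,B)$
in $(\fH^1,*)$, and it equals $\sW(A,B)$ in $(\fH^1,\sh)$.
\end{proposition}

\begin{proof}
The map
$e_{l_1}\cdots e_{l_r}\mapsto\sum_{0<m_1<\dots<m_r<N}x_{m_1}^{l_1}\cdots x_{m_r}^{l_r}$
is a homomorphism for $*$, and it is injective in weights less than $N$. The first
claim follows from Lemma~\ref{lem:minor}(ii) with $x_{g,m}=x_m^{k_g}$ and $N$ large.

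For the second, take commuting variables $\bullet_m,\circ_m$ such that any product of
two variables with the same subscript is zero. Send a word in $\bullet,\circ$ to the sum
of its copies with strictly increasing subscripts in $\{1,\dots,N-1\}$. This is a
homomorphism for $\sh$, injective in weights less than $N$. Apply
Lemma~\ref{lem:minor}(ii) to $(\sigma A,\sigma B)$, with $x_{l,m}$ the label of the
layer $l$ carrying the subscript $m$. Only tableaux with distinct entries survive, and
their sum is the image of $\sW(A,B)$. The matrix entry at $(\sigma(a),\sigma(b))$ is the
image of $G_{a,b}$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thmC}]
Let $G^*(\tau)$ and $G^{\sh}(\tau)$ be the images of the matrix of
Proposition~\ref{prop:words} under the two regularizations. Put
$U_{a,b}=G^*(0)_{a,b}$ if $a\leq b$ and $k_{a+1}=\dots=k_b=1$, and $U_{a,b}=0$
otherwise. Then \eqref{eq:conv} says that $G^*(\tau)=G^{\sh}(\tau)U$. By
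Lemma~\ref{lem:minor}(i) and Proposition~\ref{prop:words},
\[
Z^*(\sS(A,B);\tau)=\sum_CZ^{\sh}(\sW(A,C);\tau)\,U[C,B].
\]
Consider an $f$ with $C_j\leq B_{f(j)}$ for all $j$. Together, the intervals
$(C_j,B_{f(j)}]$ for $1\leq j\leq w$ meet the class of $g$ modulo $s$ exactly
\[
\sum_{j=1}^w\Bigl(\Bigl\lfloor\frac{B_j-g}s\Bigr\rfloor-\Bigl\lfloor\frac{C_j-g}s\Bigr\rfloor\Bigr)
\]
times, whatever $f$ is. If this number is positive for some $g$ with $k_g\geq2$, then
$U[C,B]=0$. Otherwise $U[C,B]=G^*(0)[C,B]=Z^*(\sS(C,B);0)$. This proves the formula.

Suppose that all corners have exponent at least $2$. Then all maximal elements of
$X_{\bk}$ are labeled $\circ$. For $C\neq B$, the layers of $(C,B)$ contain one of them.
So only $C=B$ contributes. For the same reason $\sW(A,B)\in\fH^0$. Finally
$\sS(A,B)\in\fH^0$, since a word ending in $e_1$ would come from a corner of exponent
$1$.
\end{proof}

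\begin{remark}
For a real-valued shuffle homomorphism $Z$, the hypothesis of Main Theorem~\ref{thmC} is
also necessary. Two disjoint columns give $Z(v*v')=Z(v\sh v')$. The anti-hooks then give
\eqref{eq:rds}, by \cite[Theorem~4.6]{KY}.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{A deformation of Zagier's identity}

Let $s=w$, so that the diagram is a rectangle with $d\geq1$ closed rows. Every step
between diagonals has type $(0,1)$. Hence all $\lambda^g$ in a tableau coincide. For
$H>w$, Main Theorem~\ref{thmB} gives
\[
I_\theta(\bk;\bz)=\sum_{\ell(\lambda)\leq d}\Bigl(\frac{P_\lambda(1^d)}{P_\lambda(1^{d+1})}\Bigr)^H,
\]
and this is finite exactly when $\theta H>1$. So the integral depends on $w$ and $\bk$
only through $H$. For $\theta=1$ the right side is $(d!)^H\zeta(\{H\}^d)$. The case
$w=2$, $k_1=k_2=2$ is then the identity $4^d\zeta(\{1,3\}^d)=\zeta(\{4\}^d)$, as explained
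in \cite{FLY}. The series of an excluded rectangle with $H=w\geq2$ is covered as well,
since it equals the series for $w=s=1$ and $k_1=H$.

\subsection{Motivic cyclic Schur multiple zeta values}

Motivic multiple zeta values $\zeta^{\mathfrak m}$ satisfy the regularized double shuffle
relations (see \cite{So,Fu}). In \cite{FLY}, the motivic value of an admissible index is
\emph{defined} through the integral, as $\zeta^{\mathfrak m}(\sW(A,B))$. By Main
Theorem~\ref{thmC} it equals the motivic series $\zeta^{\mathfrak m}(\sS(A,B))$.

Moreover, grouping affine permutations by their translation part gives
\[
G[A,B]=\sum_{r_1+\dots+r_w=0}\det\bigl(G_{A_i,\,B_j+sr_j}\bigr)_{i,j=1}^w .
\]
Sort the columns of each determinant by decreasing index. The proof of
Proposition~\ref{prop:words}, with the ordinary Cauchy--Binet formula, identifies the
sorted determinant with $\sS$ or $\sW$ of an ordinary skew diagram, or with zero. Thus the
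signed decomposition of \cite{FLY} holds in $\fH^1$, for both $\sS$ and $\sW$. Applying
the shuffle regularization of $\zeta^{\mathfrak m}$ gives their motivic decomposition for
every diagonally constant index with $H>w$. The summands need not be admissible, and empty
diagonals are allowed.

\end{document}
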